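\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf Response solutions for strongly dissipative systems\\
with degenerate nonlinearities:\\ a proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strongly damped oscillator with analytic quasi-periodic forcing, near a degenerate zero of odd order of the averaged force. For any two rationally independent frequencies, Gentile and Vaia showed by a renormalised tree expansion that a response solution exists when the inverse of the damping lies in a union of intervals determined by the continued fraction of the frequency ratio. We give a short proof of their theorem. An explicit approximate solution is corrected by one application of the contraction principle, in a Fourier norm weighted by the square root of the symbol of the linear operator. The argument gives larger intervals, and an existence criterion valid for any number of frequencies.
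\end{abstract}

\section{Introduction}\label{sec:1}

A particle at the bottom of a potential well, slowed by friction and driven by an external force, is expected to settle into an oscillation with the frequencies of the drive. Such a motion is called a \emph{response solution}. When there are several frequencies, its perturbation series contains small divisors. Strong friction neutralises them if the well has non-zero curvature, but it is much less effective if the bottom of the well is flat.

The standard model is the equation
\begin{equation}\label{eq:1.1}
\e\ddot x+\dot x+\e g(x)=\e f(\om t),
\end{equation}
where $1/\e>0$ is the damping coefficient and $\om\in\R^d$. The function $g$ is real analytic on an open subset of $\R$, and
\[
f(\psi)=\sum_{\nu\in\Z^d}f_\nu\,\ee^{\ii\nu\cdot\psi}
\]
is real analytic on the torus $\T^d=(\R/2\pi\Z)^d$. A response solution can tend to a constant $c$ as $\e\to0$ only if $g(c)=f_0$. The flat case is described by the following assumption.

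\begin{hyp}[Degenerate zero]\label{hyp:1}
The function $g-f_0$ vanishes at a point $c$ to odd order $\n\ge3$.
\end{hyp}

Gentile and Vaia \cite{GV2} studied this case for two frequencies, with no arithmetic requirement beyond the following one.

\begin{hyp}[Two independent frequencies]\label{hyp:2}
One has $d=2$ and $\om=(1,\alpha)$, with $\alpha$ irrational.
\end{hyp}

They obtained response solutions for $\e$ in a sequence of intervals, possibly separated by holes, which accumulate at the origin. Their proof expands the solution in trees, resums the self-energy clusters, bounds the resummed trees by an induction with many cases, and then solves a bifurcation equation. We shall see that all of this can be replaced by three short lemmas and one contraction. The only outside tools are Banach's fixed point theorem and the best approximation property of continued fractions.

\section{Main result}\label{sec:2}

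Set $|\nu|=|\nu_1|+\dots+|\nu_d|$ and $\Sigma_\xi=\{\psi:|\mathrm{Im}\,\psi_i|\le\xi,\ i=1,\dots,d\}$. Throughout, $f$ is analytic in $\Sigma_\xi$, with $\xi>0$, so that
\begin{equation}\label{eq:2.1}
|f_\nu|\le\Phi\,\ee^{-\xi|\nu|}
\end{equation}
for some constant $\Phi$. Under Hypothesis \ref{hyp:2}, let $p_k/q_k$ be the convergents of $\alpha$. Given $C_1>0$, put
\[
C_0=\frac{(\n+1)\,\xi}{4(\n^2+2\n-1)},\qquad
I_k=\bigl[\ee^{-C_0q_k},(C_1q_k)^{-\n-1}\bigr],\qquad
J_N=\mathrm{Cl}\Bigl(\bigcup_{k\ge N}I_k\Bigr),
\]
where Cl denotes the closure. The main theorem of ref.~\cite{GV2} reads as follows.

\begin{thm}[Gentile and Vaia]\label{thm:1}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. For every $C_1>0$ there is $N$ such that \eqref{eq:1.1} has a solution $x(t)=c+X(\om t,\e)$ for each $\e\in J_N$. The function $X(\psi,\e)$ is analytic in $\psi\in\Sigma_{\xi'}$ for all $\xi'<\xi/4$, is continuous in $\e$ in the sense of Whitney, and tends to $0$ as $\e\to0$.
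\end{thm}

Continuity in the sense of Whitney means continuity on the closed set $J_N$. A function with this property extends continuously across the holes, by affine interpolation.

We shall deduce Theorem \ref{thm:1} from a statement in which $d$ and $\om$ are arbitrary. For $s>0$, let $\W_s$ be the space of real functions $F$ on $\T^d$ such that
\[
\|F\|_s:=\sum_{\nu\in\Z^d}|F_\nu|\,\ee^{s|\nu|}<\infty .
\]
This is a Banach algebra. Its elements are bounded by their norm on $\Sigma_s$ and are analytic in the interior of $\Sigma_s$. For $a>0$ define the closed set
\begin{equation}\label{eq:2.2}
\E_a:=\Bigl\{\e\in[0,a]:\ |\om\cdot\nu|+\e^{\n}\ge(\e/a)^{1/\n}\,\ee^{-\xi|\nu|/4}\quad\forall\nu\in\Z^d\setminus\{0\}\Bigr\}.
\end{equation}

\begin{thm}\label{thm:2}
Let $\om\in\R^d$ and assume Hypothesis \ref{hyp:1}. There are constants $a,K>0$ and a continuous map $\e\mapsto X(\cdot,\e)$ from $\E_a$ to $\W_{\xi/4}$ such that, for all $\e\in\E_a$, the function $c+X(\om t,\e)$ solves \eqref{eq:1.1} and
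\[
\|X(\cdot,\e)\|_{\xi/4}\le K\e^{1-1/\n}.
\]
\end{thm}

In Section \ref{sec:5} we check that $J_N\subset\E_a$ for large $N$, which gives Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Sections \ref{sec:6} to \ref{sec:8}. The two refinements of Theorem \ref{thm:1} given in ref.~\cite{GV2} are recovered in Section \ref{sec:9}.

\section{Related results in the literature}\label{sec:3}

For a simple zero of $g-f_0$, response solutions exist for every frequency vector. This was proved with trees by Gentile and Vaia \cite{GV1}; a fixed point treatment is due to Wang and de la Llave \cite{WL}. The scheme of running a contraction around an approximate solution of \eqref{eq:1.1}, in a Banach algebra defined by Fourier coefficients, comes from Calleja, Celletti and de la Llave \cite{CCL}, who also dealt with simple zeroes.

Zeroes of higher odd order were treated by Gentile \cite{G} for Bryuno vectors, and by Corsi, Feola and Gentile \cite{CFG} when the small divisors decay subexponentially. Both papers use trees. From ref.~\cite{CFG} we take the idea of starting from the first-order solution and moving the average of $g'$ along it into the linear operator. The remark that this average is non-zero because $\n$ is odd, and essentially the bound \eqref{eq:6.3} below, are found there too. Cheng, de la Llave and Wang \cite{CLW} applied the contraction principle to degenerate equilibria. For forcing with zero average, which is the analogue of the present problem, they assume a weak Diophantine condition.

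Two resonant Fourier modes cannot be close to each other. This principle goes back to Siegel \cite{Si}, and it enters one of the cases of the induction in ref.~\cite{GV2}. Here it is expressed by the elementary inequality, usually named after Peetre, in the proof of Lemma \ref{lem:6.2}. Splitting a resolvent into two square roots is also a familiar device, as in the Birman--Schwinger principle. What we add is the observation that, for \eqref{eq:1.1}, the resulting norm makes the whole correction a contraction. We know of no earlier proof of Theorem \ref{thm:1} other than the one by trees.

\section{Strategy of the proof}\label{sec:4}

Put
\[
h(x)=g(c+x)-f_0,\qquad \tilde f=f-f_0,\qquad
L=(\om\cdot\partial_\psi)^2+\e^{-1}\om\cdot\partial_\psi .
\]
For $\e>0$, the function $c+X(\om t)$ solves \eqref{eq:1.1} provided that
\begin{equation}\label{eq:4.1}
LX+h(X)=\tilde f .
\end{equation}
We write $[F]_0$ for the average of $F$ on $\T^d$.

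We first construct an approximate solution $Y$ with $[h(Y)]_0=0$, and show that $\mu=[h'(Y)]_0$ is at least of size $\e^{\n-1}$. We then look for $X=Y+v$ by inverting $L+\mu$. The obstacle is the linear term $bv$, where $b=h'(Y)-\mu$. Since $b$ is not small compared with $\mu$, the usual norms give no contraction.

However, $b$ has zero average, so multiplication by $b$ moves each Fourier mode to different modes. Either the initial or the final mode is far from resonance, or else the jump is long and the coefficient of $b$ is exponentially small. To gain in both of the first two cases, we assign half of $(L+\mu)^{-1}$ to the initial mode and half to the final one. This is the purpose of the weights in Section \ref{sec:6}.

\section{Continued fractions}\label{sec:5}

We need the following classical fact \cite[Chapter I]{Sc}.

\begin{prop}\label{prop:5.1}
Let $\alpha$ be irrational, with convergents $p_k/q_k$. If $k\ge1$ and $p,q$ are integers with $0<|q|<q_k$, then
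\[
|q\alpha-p|\ge|q_{k-1}\alpha-p_{k-1}|>\frac1{2q_k}.
\]
\end{prop}

\begin{lemma}\label{lem:5.2}
Assume Hypothesis \ref{hyp:2}, and let $a>0$ and $k\ge1$. If
\[
\ee^{-\xi q_k/(4\n)}\le\e\le a\,(2q_k)^{-\n},
\]
then $\e\in\E_a$.
\end{lemma}

\begin{proof}
One has $(\e/a)^{1/\n}\le1/(2q_k)<1$. If $0<|\nu|<q_k$, then $|\om\cdot\nu|\ge1/(2q_k)$: this is Proposition \ref{prop:5.1} when $\nu_2\ne0$, and is obvious when $\nu_2=0$. If $|\nu|\ge q_k$, then $\e^{\n}\ge\ee^{-\xi|\nu|/4}$. In both cases the inequality in \eqref{eq:2.2} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}, given Theorem \ref{thm:2}]
Note that $C_0\le\xi/(4\n)$. Choose $N$ so large that, for all $k\ge N$, the interval $I_k$ is non-empty and $(C_1q_k)^{-\n-1}\le a(2q_k)^{-\n}$. By Lemma \ref{lem:5.2} these intervals lie in $\E_a$. Since $\E_a$ is closed, $J_N\subset\E_a$, and Theorem \ref{thm:2} yields all the assertions.
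\end{proof}

\section{Weighted norms}\label{sec:6}

From now on $0<a\le1/2$, and $\e\in\E_a$ is positive. The letter $K$ denotes positive constants, possibly different at each occurrence, which \emph{depend neither on $a$ nor on $\e$}. The value of $a$ will be lowered finitely many times. Set
\begin{equation}\label{eq:6.1}
m=\e^{\n-1},\qquad r=(am)^{1/\n},\qquad
w_\nu=\bigl(1+\e^{-\n}|\om\cdot\nu|\bigr)^{1/2}.
\end{equation}
Then $\e\le r\le a$, and the inequality in \eqref{eq:2.2} becomes
\begin{equation}\label{eq:6.2}
w_\nu^{-2}\le r\,m\,\ee^{\xi|\nu|/4}\qquad\forall\nu\ne0 .
\end{equation}
Define two norms by
\[
\|F\|_\pm:=\sum_{\nu\in\Z^d}|F_\nu|\,\ee^{\xi|\nu|/4}\,w_\nu^{\pm1},
\qquad\text{so that}\qquad
\|F\|_-\le\|F\|_{\xi/4}\le\|F\|_+ .
\]
The operator $L$ multiplies $F_\nu$ by $\lambda_\nu=-(\om\cdot\nu)^2+\ii\,\om\cdot\nu/\e$. For real $\mu\ne0$ we let $(L+\mu)^{-1}$ be the division of $F_\nu$ by $\lambda_\nu+\mu$. It preserves real functions, because $\lambda_{-\nu}=\overline{\lambda_\nu}$.

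\begin{lemma}\label{lem:6.1}
If $\mu\in[-1,1]$, then
\begin{equation}\label{eq:6.3}
2|\lambda_\nu+\mu|\ge|\mu|+|\om\cdot\nu|/\e\qquad\forall\nu\in\Z^d.
\end{equation}
If moreover $|\mu|\ge\kappa m$ for some $\kappa\in(0,1]$, then
\begin{equation}\label{eq:6.4}
\|(L+\mu)^{-1}F\|_+\le\frac{2}{\kappa m}\,\|F\|_- .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\om\cdot\nu$. Since $2\mu\le2\le\e^{-2}/2$,
\[
|\lambda_\nu+\mu|^2=\mu^2+y^4+(\e^{-2}-2\mu)\,y^2
\ge\mu^2+\frac{y^2}{2\e^2}\ge\frac14\Bigl(|\mu|+\frac{|y|}{\e}\Bigr)^2 .
\]
If $|\mu|\ge\kappa m$, the right hand side of \eqref{eq:6.3} is at least $\kappa m w_\nu^2$, and \eqref{eq:6.4} follows.
\end{proof}

\begin{lemma}\label{lem:6.2}
For $F,G\in\W_{\xi/4}$ one has
\begin{equation}\label{eq:6.5}
\|FG\|_-\le\|F\|_-\,\|G\|_+ .
\end{equation}
If $F\in\W_{\xi/2}$ has zero average, then
\begin{equation}\label{eq:6.6}
\|F\|_-\le\sqrt a\;m\,r^{2-\n}\,\|F\|_{\xi/2}.
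\end{equation}
\end{lemma}

\begin{proof}
From $|\om\cdot\nu|\le|\om\cdot(\nu+\nu')|+|\om\cdot\nu'|$ we get $w_\nu\le w_{\nu+\nu'}w_{\nu'}$. Therefore
\[
\|FG\|_-\le\sum_{\nu,\nu'}\frac{|F_\nu||G_{\nu'}|\,\ee^{\xi|\nu+\nu'|/4}}{w_{\nu+\nu'}}
\le\sum_{\nu,\nu'}\frac{|F_\nu|\,\ee^{\xi|\nu|/4}}{w_\nu}\,
|G_{\nu'}|\,\ee^{\xi|\nu'|/4}w_{\nu'} ,
\]
which is \eqref{eq:6.5}. If $F_0=0$, then \eqref{eq:6.2} gives $\|F\|_-\le\sqrt{rm}\,\|F\|_{\xi/2}$. Finally, since $r^\n=am$, $r\le1$ and $\n\ge3$,
\[
\sqrt{rm}=\sqrt a\;m\,r^{(1-\n)/2}\le\sqrt a\;m\,r^{2-\n}. \qedhere
\]
\end{proof}

\section{The approximate solution}\label{sec:7}

If $f$ is constant, Theorem \ref{thm:2} holds with $X=0$. We may therefore fix $\nu_*\ne0$ with $f_{\nu_*}\ne0$.

By Hypothesis \ref{hyp:1}, $h(x)=\sum_{p\ge\n}g_px^p$ near $0$, with $g_\n\ne0$ and $\n-1$ even. Fix $\rho>0$, smaller than the radius of convergence, such that this expansion holds on $[-\rho,\rho]$ and
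\begin{equation}\label{eq:7.1}
h'(x)/g_\n\ge x^{\n-1}\ge0\qquad\forall x\in[-\rho,\rho].
\end{equation}
In particular $h/g_\n$ is strictly increasing on $[-\rho,\rho]$. As $\W_s$ is a Banach algebra, the maps $F\mapsto h^{(j)}(F)$ are continuous on the ball $\|F\|_s\le\rho$, and on that ball
\begin{equation}\label{eq:7.2}
\|h^{(j)}(F)\|_s\le K\|F\|_s^{\n-j},\qquad j=0,1,2 .
\end{equation}
Define the zero-average function
\[
u:=(L+m)^{-1}\tilde f .
\]

\begin{lemma}\label{lem:7.1}
For $a$ small enough, there is exactly one $\zeta\in[-\rho/2,\rho/2]$ such that $[h(\zeta+u)]_0=0$. The function $Y:=\zeta+u$ and the real number $\mu:=[h'(Y)]_0$ satisfy
\[
\|u\|_{\xi/2}\le\|Y\|_{\xi/2}\le Kr,\qquad \kappa m\le|\mu|\le1,
\]
where $\kappa\in(0,1]$ depends neither on $a$ nor on $\e$.
\end{lemma}

\begin{proof}
By \eqref{eq:6.3}, \eqref{eq:6.2} and \eqref{eq:2.1}, for $\nu\neq0$,
\[
|u_\nu|\le\frac{2|f_\nu|}{m w_\nu^2}\le2\Phi\, r\,\ee^{-3\xi|\nu|/4}.
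\]
Hence $\|u\|_{\xi/2}\le Kr\le\rho/2$ for small $a$. The function $z\mapsto[h(z+u)]_0/g_\n$ is continuous and strictly increasing on $[-\rho/2,\rho/2]$. It is non-positive at $z=-\|u\|_{\xi/2}$ and non-negative at $z=\|u\|_{\xi/2}$. So it has a unique zero $\zeta$, and
\[
\|Y\|_{\xi/2}=|\zeta|+\|u\|_{\xi/2}\le2\|u\|_{\xi/2}.
\]
By \eqref{eq:7.2}, $|\mu|\le Kr^{\n-1}\le1$ for small $a$.

For the lower bound, use \eqref{eq:7.1}, Jensen's inequality and $Y_{\nu_*}=u_{\nu_*}$ to get
\[
\frac{|\mu|}{|g_\n|}\ge[Y^{\n-1}]_0\ge\bigl([\,|Y|\,]_0\bigr)^{\n-1}\ge|u_{\nu_*}|^{\n-1}.
\]
It remains to note that
\[
|u_{\nu_*}|=\frac{|f_{\nu_*}|}{|\lambda_{\nu_*}+m|}\ge\frac{\e\,|f_{\nu_*}|}{(1+|\om\cdot\nu_*|)^2}. \qedhere
\]
\end{proof}

\section{The equation for the correction}\label{sec:8}

Since $LY=Lu=\tilde f-mu$, the function $X=Y+v$ solves \eqref{eq:4.1} if and only if $Lv=mu-h(Y+v)$. Adding $\mu v$ to both sides, we arrive at the fixed point equation
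\[
v=T(v):=(L+\mu)^{-1}\bigl(mu+\mu v-h(Y+v)\bigr).
\]
We study it in the complete metric space $B=\{v\in\W_{\xi/4}:\|v\|_+\le r^2\}$, with the distance given by $\|\cdot\|_+$.

\begin{lemma}\label{lem:8.1}
For $a$ small enough, $T$ maps $B$ into itself and has Lipschitz constant at most $1/2$.
\end{lemma}

\begin{proof}
For $v\in B$ and small $a$ one has $\|Y+v\|_{\xi/4}\le Kr\le\rho$, so $T(v)$ is defined.

The function $mu-h(Y)$ has zero average, by the choice of $\zeta$. Since $m\le r^{\n-1}$, Lemma \ref{lem:7.1} and \eqref{eq:7.2} give $\|mu-h(Y)\|_{\xi/2}\le Kr^\n$. Thus, by \eqref{eq:6.4} and \eqref{eq:6.6},
\begin{equation}\label{eq:8.1}
\|T(0)\|_+\le\frac Km\cdot\sqrt a\;m\,r^{2-\n}\cdot r^\n=K\sqrt a\;r^2 .
\end{equation}

Next, for $v,v'\in B$,
\[
T(v)-T(v')=-(L+\mu)^{-1}\bigl((b+\beta)(v-v')\bigr),
\]
where
\[
b=h'(Y)-\mu,\qquad
\beta=\int_0^1\Bigl(h'\bigl(Y+tv+(1-t)v'\bigr)-h'(Y)\Bigr)\,\mathrm{d}t .
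\]
The function $b$ has zero average, by the choice of $\mu$, and $\|b\|_{\xi/2}\le Kr^{\n-1}$. Hence \eqref{eq:6.6} gives $\|b\|_-\le K\sqrt a\,m$. By the mean value inequality and \eqref{eq:7.2} with $j=2$,
\[
\|\beta\|_-\le\|\beta\|_{\xi/4}\le Kr^{\n-2}\,r^2=Kam .
\]
Thus, by \eqref{eq:6.4} and \eqref{eq:6.5},
\begin{equation}\label{eq:8.2}
\|T(v)-T(v')\|_+\le\frac Km\bigl(\|b\|_-+\|\beta\|_-\bigr)\|v-v'\|_+\le K\sqrt a\;\|v-v'\|_+ .
\end{equation}
Choose $a$ so that $K\sqrt a\le1/2$ in both \eqref{eq:8.1} and \eqref{eq:8.2}. Then $\|T(v)\|_+\le r^2/2+\|v\|_+/2\le r^2$ for all $v\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $a$ as in Lemma \ref{lem:8.1}. For $\e\in\E_a\setminus\{0\}$, let $v\in B$ be the fixed point of $T$, and set $X(\cdot,\e)=Y+v$. This function is real analytic, and the two sides of \eqref{eq:4.1} have the same Fourier coefficients, so \eqref{eq:4.1} holds. Moreover $\|X(\cdot,\e)\|_{\xi/4}\le Kr\le K\e^{1-1/\n}$. At $\e=0$ we set $X=0$, which solves \eqref{eq:1.1}; the last bound gives continuity at that point.

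It remains to check continuity on $\E_a\setminus\{0\}$. By \eqref{eq:6.3}, $|\lambda_\nu+\mu|^{-1}\le2/|\mu|$. By dominated convergence, $(L+\mu)^{-1}F\in\W_{\xi/4}$ is therefore jointly continuous in $\e\in(0,1/2]$, $\mu\in[-1,1]\setminus\{0\}$ and $F\in\W_{\xi/4}$. In particular $u$ is continuous in $\e$. So is $\zeta$, being the only zero in a fixed compact interval of a jointly continuous function of $(z,\e)$. It follows that $Y$, $\mu$ and, by induction, all the iterates $T^j(0)$ are continuous in $\e$. Since
\[
\|v-T^j(0)\|_{\xi/4}\le\|v-T^j(0)\|_+\le2^{-j}r^2\le2^{-j},
\]
the iterates converge to $v$ in $\W_{\xi/4}$ uniformly in $\e$. Hence $v$ is continuous too.
\end{proof}

\section{Conclusions}\label{sec:9}

The last section of ref.~\cite{GV2} sharpens Theorem \ref{thm:1} in two ways. The right endpoints of the intervals are raised to $a_0q_k^{-\n}$, for a suitable constant $a_0>0$, and a condition is given under which no holes remain. These are Theorems 2 and 3 of that paper. They correspond to items 1 and 2 below, while item 3 concerns any number of frequencies.

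\begin{thm}\label{thm:3}
Assume Hypothesis \ref{hyp:1}, let $a$ be as in Theorem \ref{thm:2}, and put $a_0=2^{-\n}a$. The conclusions of Theorem \ref{thm:2} hold on each of the following sets:
\begin{enumerate}
\item the closure of $\bigcup_{k\ge1}[\ee^{-C_0q_k},a_0q_k^{-\n}]$, under Hypothesis \ref{hyp:2};
\item the interval $[0,a_0q_N^{-\n}]$, under Hypothesis \ref{hyp:2}, if $N\ge1$ and $q_{k+1}\le a_0^{1/\n}\ee^{C_0q_k/\n}$ for all $k\ge N$;
\item the interval $[0,a\gamma^\n]$, for any $d$, if $\gamma\in(0,1]$ and $|\om\cdot\nu|\ge\gamma\,\ee^{-\xi|\nu|/4}$ for all $\nu\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Each set is contained in $\E_a$. For the first one this follows from Lemma \ref{lem:5.2} and $C_0\le\xi/(4\n)$. For the second, given $0<\e\le a_0q_N^{-\n}$, take the largest $k\ge N$ with $\e\le a_0q_k^{-\n}$. Then $\e>a_0q_{k+1}^{-\n}\ge\ee^{-C_0q_k}$, so $\e$ belongs to the first set. For the third, the inclusion is immediate from \eqref{eq:2.2}.
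\end{proof}

Continued fractions were used only to exhibit intervals inside $\E_a$. For $d=2$ they show that $\E_a$ contains arbitrarily small positive numbers, whatever the irrational $\alpha$. For $d\ge3$, Theorem \ref{thm:2} remains a sufficient condition, but we do not claim that it can be met for every $\om$. The argument also says nothing about values of $\e$ outside $\E_a$, where the averaged derivative $\mu$ may be too weak to control the resonant modes of the forcing.

\end{document}
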